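\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Accelerated linear convergence of first order methods without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The gradient method converges linearly on many nonconvex functions, but
in general its rate cannot be accelerated. We show that the attainable
acceleration is governed by its sensitivity to zero-mean noise. Suppose
that the sum of its optimality gaps is at most $A$ times the initial gap
plus $B$ times the energy of the noise, where $1\le B\le A$. Then a
randomized fast gradient method reduces the gap by a factor $\epsilon$
with $\mathcal{O}(\sqrt{AB}\log\frac1\epsilon)$ gradients, and this bound
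is optimal. Nothing else is assumed except Lipschitz continuity of the
gradient. The same analysis shows that quasi-strong convexity alone gives
Nesterov's rate, for nonconvex objectives, nonconvex optimal sets and
convex constraints. Under the next weaker condition, quadratic gradient
growth, we prove that acceleration is impossible. We also obtain
accelerated rates for coordinate descent and for convex functions composed
with nonlinear maps.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Necoara, Nesterov and Glineur \cite{NNG} organized the relaxations
of strong convexity into a hierarchy, with quasi-strong convexity at the
top. They observed that this inequality implies neither convexity nor
uniqueness of the minimizer. The gradient method needs neither property
\cite{KNS}. Their accelerated rates, however, use convexity, and without
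restarts they also require all iterates to have the same projection onto
the optimal set. This leaves a basic question: which property of a function
makes acceleration possible?

\noindent Several partial answers are known. For convex functions the
assumption on the projections can be removed \cite{ADLR}. For nonconvex
functions, acceleration is possible when all negative gradients point
towards one fixed minimizer \cite{HSS,WW,MR}. This property, called
quasar-convexity, forces the optimal set to be star-shaped. Curved optimal
sets are allowed by the aiming condition of \cite{LDBDM}, which refers to the
nearest minimizer. The work closest to ours, \cite{GW}, proves acceleration
under a condition of this type in continuous time. Its discrete time
results need an affine projection map and small negative curvature.
Another condition of aiming type is studied in \cite{Her}, and local
accelerated rates for twice differentiable functions are given in
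\cite{KW,FY}. On the negative side, the gradient method is optimal under
the Polyak--\L ojasiewicz inequality \cite{YFL}. It is also optimal under
the restricted secant inequality when smoothness is weakened to an upper
error bound \cite{GIGM}.

\vspace{2pt}

\noindent \textit{Contributions}: We show that acceleration follows from a
property of the behavior of the gradient method. We describe this behavior
by two numbers: $A$ measures its convergence time and $B$ its amplification
of zero-mean noise. We prove that the complexity of minimization is then
of order
\[ \sqrt{AB}\,\log(1/\epsilon) \]
(Theorems \ref{th_main} and \ref{th_lower}). Convex functions with quadratic
growth have $B=2$, and the Polyak--\L ojasiewicz inequality gives $B=A$.
Thus Nesterov's rate and the impossibility result of \cite{YFL} are the two
ends of one formula. Next, we obtain Nesterov's rate under quasi-strong
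convexity alone, and the optimal rate under the aiming condition. Both
results allow convex constraints and put no restriction on the optimal set
or on negative curvature. We prove that quadratic gradient growth does not
allow acceleration, which locates the boundary inside the hierarchy of
\cite{NNG}. Finally, we show that the same method accelerates on convex
functions composed with nonlinear maps.

\noindent The usual proofs of acceleration track the distance from an
auxiliary point to a minimizer. They fail here because the gradient is
evaluated at another point, whose nearest minimizer may be different. We use
instead a backward difference of a semiconcave function. Along a line, such a
difference is controlled even when the nearest minimizer jumps. Its
continuous time ancestor is the estimate for the second derivative of a
squared distance, see \cite{Alv}. Our algorithm is a projected form of the
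continuized method of \cite{Even}, written in the variables of \cite{Def}.
Exponentially distributed steps replace convexity also in \cite{WW,ZC,AMC}.

\vspace{2pt}

\noindent \textit{Notations:} We use the Euclidean inner product and norm on
$\rset^n$, and the induced norms for linear and bilinear maps. The
projection onto a closed convex set $X$ is $[\cdot]_X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem formulation}

We study the problem
\[ \textbf{(P)}:\quad f^*=\min_{x\in X}f(x), \]
where $X\subseteq\rset^n$ is closed and convex and $\nabla f$ is
$L_f$-Lipschitz on $X$. Hence
\begin{equation}\label{smooth}
f(y)\le f(x)+\ip{\nabla f(x)}{y-x}+\frac{L_f}{2}\|y-x\|^2\quad\forall x,y\in X.
\end{equation}
The function $f$ is \emph{not} assumed convex. The optimal set $X^*$ is
assumed nonempty. It is closed, but it may be nonconvex. We put
\[ F(x)=f(x)-f^*,\qquad d(x)=\min_{p\in X^*}\|x-p\|, \]
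and write $\bar x$ for a point of $X^*$ nearest to $x$. An inequality involving
$\bar x$ is required for at least one such point. Being an infimum of affine
functions,
\begin{equation}\label{dconc}
x\mapsto \tfrac12 d(x)^2-\tfrac12\|x\|^2\quad\text{is concave on }\rset^n.
\end{equation}
As in \cite{NNG}, growth constants are denoted by $\kappa_f\in(0,L_f]$, and
$\mu_f=\kappa_f/L_f$. Our statements are invariant under multiplication of
$f$ by a positive number. So in the proofs we take $L_f=1$, unless another
value is given.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonconvex conditions for a function}

We consider three conditions. The first is geometric, the second concerns
the gradient method, and the third is suited to changes of variables.

\subsection{Quasi-strong convexity and aiming}

The function $f$ is \textit{quasi-strongly convex} \cite{NNG} if
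\begin{equation}\label{qsc}
\ip{\nabla f(x)}{x-\bar x}\ge F(x)+\frac{\kappa_f}{2}d(x)^2\quad\forall x\in X.
\end{equation}
We work with the following weaker requirement from \cite{LDBDM}.

\begin{definition}
Let $\gamma\in(0,1]$. The class $\mathcal{A}_{\gamma,\kappa_f}(X)$ consists
of the functions with \textit{aiming and quadratic growth}:
\begin{equation}\label{aim}
\ip{\nabla f(x)}{x-\bar x}\ge\gamma F(x),\qquad
F(x)\ge\frac{\kappa_f}{2}d(x)^2\qquad\forall x\in X.
\end{equation}
\end{definition}

\begin{lemma}\label{lem_qsc}
Inequality \eqref{qsc} implies $f\in\mathcal{A}_{1,\kappa_f}(X)$.
\end{lemma}

\begin{proof}
Only the growth inequality needs proof. For $t\in(0,1)$, the point $\bar x$ is
the only point of $X^*$ nearest to $\bar x+t(x-\bar x)$, by the equality case
of the triangle inequality. So $\phi(t)=F(\bar x+t(x-\bar x))$ satisfies
$t\phi'\ge\phi+\frac{\kappa_f}{2}t^2d(x)^2$, that is,
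$(\phi/t)'\ge\frac{\kappa_f}{2}d(x)^2$. Integrate over $[t,1]$, use
$\phi(t)\ge0$ and let $t\to0$. \qed
\end{proof}

\subsection{Noise stability of the gradient method}

Let $X=\rset^n$ and $T(x)=x-\nabla f(x)/L_f$. Consider the perturbed
gradient method started from $x$:
\begin{equation}\label{noisy}
y^0=x+\xi^0,\qquad y^{k+1}=T(y^k)+\xi^{k+1}.
\end{equation}
A \textit{noise} is any martingale difference sequence $\xi^0,\dots,\xi^K$ on
a finite probability space. Thus $\E\xi^0=0$, and each later term has mean
zero given the past.

\begin{definition}
Let $1\le B\le A$. The function $f$ is \textit{noise stable}, written
$f\in\mathcal{N}_{A,B}$, if for every $x\in\rset^n$, every $K\ge0$ and every
noise,
\begin{equation}\label{stable}
\sum_{k=0}^K\E F(y^k)\le A\,F(x)+\frac{BL_f}{2}\sum_{k=0}^K\E\|\xi^k\|^2 .
\end{equation}
\end{definition}

\noindent Bounds of this form are the usual conclusion in the analysis of
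stochastic gradient descent. Here \eqref{stable} is the hypothesis. It has
an exact functional description. The proof uses an extremal function, as
in Burkholder's treatment of martingale inequalities \cite{Bur}. Converse
Lyapunov theorems for the noiseless gradient flow appear in \cite{DeSa}.

\begin{theorem}\label{th_equiv}
We have $f\in\mathcal{N}_{A,B}$ if and only if there is $V:\rset^n\to\rset$
such that
\begin{equation}\label{V}
0\le V\le AF,\qquad V-\frac{BL_f}{2}\|\cdot\|^2\ \text{is concave},\qquad
V\circ T\le V-F.
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{V}. Jensen's inequality gives
$\E V(y^0)\le V(x)+\frac B2\E\|\xi^0\|^2$ and
\[ \E V(y^{k+1})\le\E V(y^k)-\E F(y^k)+\frac B2\E\|\xi^{k+1}\|^2 . \]
Summing, and using $V(y^K)\ge F(y^K)$, we get \eqref{stable}.

Conversely, assume \eqref{stable} and define
\[ V(x)=\sup\ \E\sum_{k=0}^K\Big(F(y^k)-\frac B2\|\xi^k\|^2\Big), \]
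the supremum being over all $K$ and all noises in \eqref{noisy}. Then
$0\le V\le AF$. Taking $\xi^0=0$ and continuing with any process started from
$T(x)$ shows that $V(x)\ge F(x)+V(T(x))$.

Let $x=p_1x_1+p_2x_2$ be a convex combination, and take processes started
from $x_1$ and $x_2$. Appending steps with zero noise does not decrease their
values, so we may assume that their lengths agree. Choose $i$ with
probability $p_i$ and follow the $i$th process. This is a process started
from $x$ whose first noise term is $x_i-x+\xi^0_i$. That term has mean zero
and second moment $p_1p_2\|x_1-x_2\|^2+\sum_ip_i\E\|\xi_i^0\|^2$. Therefore
\[ V(x)\ge p_1V(x_1)+p_2V(x_2)-\frac B2p_1p_2\|x_1-x_2\|^2, \]
which is the concavity in \eqref{V}. \qed
\end{proof}

\begin{theorem}\label{th_incl}
The inclusion
$\mathcal{A}_{\gamma,\kappa_f}(\rset^n)\subseteq\mathcal{N}_{A,B}$ holds with
$A=(1+1/\mu_f)/\gamma$ and $B=2/\gamma$.
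\end{theorem}

\begin{proof}
With $g=\nabla f(x)$, we have $d(T(x))\le\|x-g-\bar x\|$ and
$F(T(x))\le F(x)-\frac12\|g\|^2$. Hence $P=\frac12d^2+F$ satisfies
\begin{equation}\label{P}
P(T(x))\le P(x)-\ip{g}{x-\bar x}.
\end{equation}
By \eqref{dconc} and \eqref{smooth}, $P-\|\cdot\|^2$ is concave. So
$V=P/\gamma$ satisfies \eqref{V}. \qed
\end{proof}

\noindent In particular, convex functions with quadratic growth have $B=2$.

\subsection{Lipschitz descent fields}

\begin{definition}
Let $1\le B\le A$. We write $f\in\mathcal{W}_{A,B}(X)$ if there is a
$B$-Lipschitz map $W:X\to\rset^n$ such that for all $x\in X$,
\begin{equation}\label{field}
\ip{\nabla f(x)}{W(x)}\ge F(x),\quad L_f\|W(x)\|^2\le AF(x),\quad
x-\frac{W(x)}{B}\in X .
\end{equation}
\end{definition}

\noindent The map $W$ need not be a gradient. The functions $V$ and $W$ enter
only the analysis, and the algorithm never evaluates them.

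%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional classes in $\mathcal{A}_{\gamma,\kappa_f}(X)$,
$\mathcal{N}_{A,B}$ and $\mathcal{W}_{A,B}(X)$}

\subsection{Functions that are quadratic along normal rays are in
$\mathcal{A}_{1,\kappa_f}(X)$}

Condition \eqref{qsc} restricts $f$ only along the segments $[\bar x,x]$. It
holds whenever $F\ge\frac{\kappa_f}2d^2$ and
$F(\bar x+t(x-\bar x))=t^2F(x)$ for $t\in[0,1]$, since its left side is
then $2F(x)$.

\begin{example}
Let $X=\{x\in\rset^3:\frac12\le x_1\le2,\ |x_2|\le x_1,\ |x_3|\le1\}$ and
$\kappa_f\le\frac18$. Put $e=(\sqrt{x_1^2+x_2^2}-1,\;x_3)$ and
\[ f(x)=\frac{\kappa_f}{2}\|e\|^2+\frac{e_1^2e_2^2}{\|e\|^2}, \]
with $f=0$ where $e=0$. The last term is homogeneous of degree two in $e$ and
smooth away from zero, so $L_f$ is bounded by an absolute constant. The set
$X^*$ is a circular arc, $d(x)=\|e\|$, and \eqref{qsc} holds. The arc is not
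star-shaped, so $f$ is not quasar-convex with respect to any minimizer.
Moreover, $f=\kappa_ft^2/2$ at $(1+t,0,0)$ and $(1,0,t)$, while $f\ge t^2/8$ at
their midpoint. Thus convexity of $f+\frac\rho2\|\cdot\|^2$ near $(1,0,0)$
requires $\rho\ge\frac14$, however small $\kappa_f$ is. \qed
\end{example}

\subsection{Weakly convex Polyak--\L ojasiewicz functions are in
$\mathcal{N}_{A,B}$}

\begin{theorem}\label{th_weak}
Let $X=\rset^n$ and $\kappa_f\le\rho\le L_f$. Suppose that
$f+\frac\rho2\|\cdot\|^2$ is convex and $\|\nabla f\|^2\ge2\kappa_fF$. Then
$f\in\mathcal{N}_{A,B}$ with $A=12L_f/\kappa_f$ and $B=12\rho/\kappa_f$.
\end{theorem}

\begin{proof}
Let $h(x)=\min_p\{F(p)/(2\rho)+\frac12\|x-p\|^2\}$, and let $p$ attain the
minimum. Then $\nabla f(p)=2\rho(x-p)$ and
$\Delta:=F(x)-F(p)\ge\rho\|x-p\|^2$. With $g=\nabla f(x)$, the two
hypotheses give
\[ \ip{g}{x-p}\ge\Delta-\frac\rho2\|x-p\|^2\ge\frac\Delta2,\qquad
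F(p)\le\frac{2\rho^2\|x-p\|^2}{\kappa_f}\le\frac{2\rho\Delta}{\kappa_f}. \]
So $F(x)\le C\ip{g}{x-p}$ with $C=6\rho/\kappa_f$. Also
$h(T(x))\le h(x)-\ip{g}{x-p}+\frac12\|g\|^2$. Hence $V=C(h+F)$ satisfies
$V\circ T\le V-F$. Finally, $V\le C(1+\frac1{2\rho})F\le9F/\kappa_f$, and
$V-C\|\cdot\|^2$ is concave. \qed
\end{proof}

\subsection{Composition of a convex function with a nonlinear map is in
$\mathcal{W}_{A,B}(\rset^n)$}

The main example in \cite{NNG} is a strongly convex function composed with a
linear map. Consider instead $f(x)=\varphi(c(x))$, where
$c:\rset^n\to\rset^m$ is twice continuously differentiable and attains the
minimizer $p^*$ of $\varphi$. We assume that for some $\sigma>0$,
\begin{equation}\label{outer}
\ip{\nabla\varphi(p)}{p-p^*}\ge\varphi(p)-\varphi(p^*)\ge
\frac{\sigma}{2}\|p-p^*\|^2\quad\forall p\in\rset^m,
\end{equation}
which holds if $\varphi$ is $\sigma$-strongly convex.

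\begin{theorem}\label{th_comp}
Suppose that $a>0$ and that at every $x$ the Jacobian $J=c'(x)$ satisfies
\begin{equation}\label{jac}
JJ^T\succeq a^2I,\qquad \|c''(x)\|\,\|c(x)-p^*\|\le Ma^2 .
\end{equation}
Then $f\in\mathcal{W}_{A,B}(\rset^n)$ with $B=1+2M$ and
$A=\max\{B,\,2L_f/(a^2\sigma)\}$.
\end{theorem}

\begin{proof}
Put $J^\dagger=J^T(JJ^T)^{-1}$ and $W=J^\dagger(c-p^*)$. By \eqref{outer},
$\ip{\nabla f}{W}=\ip{\nabla\varphi(c)}{c-p^*}\ge F$ and
$\|W\|^2\le2F/(a^2\sigma)$. Let a dot denote the derivative in a unit
direction $v$. The derivative of $J^\dagger$ is
\[ -J^\dagger\dot JJ^\dagger+(I-J^\dagger J)\dot J^T(JJ^T)^{-1}, \]
whose norm is at most $2\|c''\|/a^2$. Since $J^\dagger J$ is an orthogonal
projector, we get $\|\dot W\|\le\|J^\dagger Jv\|+2M\le B$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear convergence of first order methods}

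\subsection{Continuized fast gradient method (C-FGM)}

One algorithm serves for all three classes. An iteration uses one gradient,
one projection and no function values.

\begin{center}
\framebox{\parbox{10.4cm}{
\begin{center}\textbf{Algorithm (C-FGM)}\end{center}
Given $u^0=z^0=x^0\in X$ and $\beta\in(0,\frac12]$, for $k\ge0$ do:
\begin{enumerate}
\item Draw an independent exponential variable $\theta_k$ of mean $1$
\item $u^{k+1}=z^k+e^{-\beta\theta_k}(u^k-z^k)$ \ and \
$y^k=(1-\beta)u^{k+1}+\beta z^k$
\item $z^{k+1}=\big[z^k-\frac{1}{\beta L_f}\nabla f(y^k)\big]_X$
\item $x^{k+1}=(1-\beta)u^{k+1}+\beta z^{k+1}$
\end{enumerate}}}
\end{center}

\noindent All these points lie in $X$. To a state $(u,z)\in X\times X$ we attach
\[ y=(1-\beta)u+\beta z,\qquad w=y-u,\qquad g=\nabla f(y), \]
and the energy
\[ H=F(y)+\frac{1-\beta}{2}\|w\|^2 . \]
An iteration consists of two moves. In the \textit{slide}, $z$ is fixed and
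$u$ moves towards $z$ for the time $\theta_k$. With a dot for the time
derivative,
\[ \dot u=w,\qquad\dot y=(1-\beta)w,\qquad\dot w=-\beta w . \]
In the \textit{jump}, $u$ is fixed and $z$ is replaced by $z^+=[z-g/\beta]_X$.
Both $y$ and $w$ then change by $\delta=\beta(z^+-z)$. The point $y$ equals
$x^k$ before the slide, $y^k$ after it, and $x^{k+1}$ after the jump.

The vector $\nu=-g-\delta$ is normal to $X$ at $z^+$:
\begin{equation}\label{normal}
\ip{\nu}{z^+-p}\ge0\quad\forall p\in X .
\end{equation}
In particular,
\[ Q:=\ip{\nu}{z^+-y}+\tfrac12\|\delta\|^2\ge\tfrac12\|\delta\|^2 . \]
For a function $\Lambda$ of the state, let $\Lambda^+$ be its value after the
jump, and put
\[ \D\Lambda=\dot\Lambda+\Lambda^+-\Lambda . \]
The functions used below are Lipschitz in time along each slide. Bounds on
$\D\Lambda$ are understood at almost every time of every slide.

\begin{lemma}\label{lem_energy}
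We have $\D H\le-\beta Q-\beta(1-\beta)\|w\|^2$ and $H^+\le2H$.
\end{lemma}

\begin{proof}
We have $\dot H=(1-\beta)\ip gw-\beta(1-\beta)\|w\|^2$, and by \eqref{smooth},
\begin{equation}\label{Hjump}
H^+-H\le\ip{g+(1-\beta)w}{\delta}+\Big(1-\frac\beta2\Big)\|\delta\|^2 .
\end{equation}
Adding these gives
\[ \D H\le\ip{g+\delta}{\delta+(1-\beta)w}-\frac\beta2\|\delta\|^2
-\beta(1-\beta)\|w\|^2 . \]
Since $g+\delta=-\nu$ and $\delta+(1-\beta)w=\beta(z^+-y)$, this is the first
claim. Next, \eqref{normal} with $p=z$ gives
$\ip g\delta\le-\|\delta\|^2$. So
$0\le F(y+\delta)\le F(y)-\frac12\|\delta\|^2$, and
\[ H^+\le F(y)+\tfrac12\|\delta\|^2+(1-\beta)\|w\|^2\le2H . \]
This proves the second claim. \qed
\end{proof}

\begin{lemma}\label{lem_rate}
Suppose that $\frac12H\le\Lambda\le2H$ and $\D\Lambda\le-rH$ for some $r>0$.
Then $\E F(x^k)\le4(1+r/4)^{-k}F(x^0)$.
\end{lemma}

\begin{proof}
Fix the state at the start of an iteration, and regard all quantities as
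functions of the slide time $\theta$. Integration by parts against the density
$e^{-\theta}$ gives $\E\Lambda(\theta)-\Lambda(0)=\E\dot\Lambda(\theta)$. Hence
\begin{equation}\label{dynkin}
\E\Lambda^+(\theta)-\Lambda(0)=\E\,\D\Lambda(\theta).
\end{equation}
By Lemma \ref{lem_energy}, $\Lambda^+\le2H^+\le4H$. Therefore
$(1+r/4)\E\Lambda^+(\theta)\le\Lambda(0)$. Iterate this bound, and use
$F(y)\le2\Lambda$ together with the initial value $H=F(x^0)$. \qed
\end{proof}

\subsubsection{Linear convergence of (C-FGM) for $\mathcal{N}_{A,B}$ and
$\mathcal{A}_{\gamma,\kappa_f}$}

\begin{theorem}\label{th_main}
(a) If $f\in\mathcal{N}_{A,B}$, then (C-FGM) with $\beta=\frac12\sqrt{B/A}$
satisfies
\[ \E f(x^k)-f^*\le4\Big(1+\frac{1}{16\sqrt{AB}}\Big)^{-k}(f(x^0)-f^*). \]
(b) If $f\in\mathcal{A}_{\gamma,\kappa_f}(X)$, then (C-FGM) with
$\beta=\frac12\sqrt{\mu_f}$ satisfies
\[ \E f(x^k)-f^*\le4\Big(1+\frac{\gamma\sqrt{\mu_f}}{16}\Big)^{-k}(f(x^0)-f^*). \]
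In particular, (b) holds with $\gamma=1$ for every quasi-strongly convex $f$.
\end{theorem}

\begin{proof}
In case (a), let $V$ be given by Theorem \ref{th_equiv}. In case (b), put
$V=d^2/(2\gamma)$, $A=1/(\gamma\mu_f)$ and $B=1/\gamma$. In both cases
$\beta^2=B/(4A)$, the function $V$ is nonnegative on $\rset^n$,
$V-\frac B2\|\cdot\|^2$ is concave, and $V\le AF$ on $X$. We also have
\begin{equation}\label{kick}
V(y+\delta)-V(y)\le-F(y)+BQ .
\end{equation}
In case (a) this follows from \eqref{V}, because $y+\delta=T(y)$. In case (b),
\begin{equation}\label{Vjump}
V(y+\delta)-V(y)\le\frac1\gamma\Big(\ip{y-\bar y}{\delta}
+\frac12\|\delta\|^2\Big).
\end{equation}
Substituting $\delta=-g-\nu$, and using \eqref{aim} and \eqref{normal} with
$p=\bar y$, we obtain
$\ip{y-\bar y}{\delta}\le-\gamma F(y)+\ip{\nu}{z^+-y}$. This gives \eqref{kick}.

Now define
\[ S=V(y)-(1-\beta)V(u),\qquad\Lambda=H+\lambda S,\qquad
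\lambda=\frac{\beta}{2B}. \]
If $w=0$, the slide does not move. Otherwise $u$ and $y$ move along one line,
with $y$ ahead of $u$ by the distance $\|w\|$. Let $\psi$ be the restriction of
$V$ to this line, parametrized by arc length in the direction of $w$, and let
$s$ be the position of $u$. Since $\psi(s)-\frac B2s^2$ is concave, the right
derivatives satisfy
\[ \dot S=(1-\beta)\|w\|\big(\psi'(s+\|w\|)-\psi'(s)\big)
\le(1-\beta)B\|w\|^2 . \]
The jump leaves $u$ unchanged, so $S^+-S$ is bounded by \eqref{kick}. Together
with Lemma \ref{lem_energy} and $\lambda\le\beta$, this yields
\begin{equation}\label{drift}
\D\Lambda\le-\lambda F(y)-\frac{\beta(1-\beta)}{2}\|w\|^2\le-\lambda H .
\end{equation}

It remains to compare $\Lambda$ with $H$. By concavity, for each $x$ there is
a vector $p$ such that
$V(x+v)\le V(x)+\ip pv+\frac B2\|v\|^2$ for all $v$. Taking $v=-p/B$ and using
$V\ge0$ gives $\|p\|^2\le2BV(x)$. Hence $\sqrt V$ is Lipschitz with constant
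$\sqrt{B/2}$. Put $a=\sqrt{V(y)}$ and $b=\sqrt{B/2}\,\|w\|$. Then
\[ a^2-2ab\le V(u)\le(a+b)^2\le\frac{a^2}{1-\beta}+\frac{b^2}{\beta}, \]
and so
$-(1-\beta)b^2/\beta\le S\le\beta a^2+2ab\le2\beta a^2+b^2/\beta$. Multiplying by
$\lambda$, we get
\begin{equation}\label{sandwich}
-\frac{1-\beta}{4}\|w\|^2\le\lambda S\le\frac{\beta^2}{B}V(y)+\frac14\|w\|^2 .
\end{equation}
The left side is at least $-H/2$. The right side is at most
$\frac14F(y)+\frac14\|w\|^2\le H$. So Lemma \ref{lem_rate} applies with
$r=\lambda=1/(4\sqrt{AB})$. The last assertion follows from Lemma
\ref{lem_qsc}. \qed
\end{proof}

\noindent In case (b) the algorithm does not need to know $\gamma$.

\subsubsection{Linear convergence of (C-FGM) for $\mathcal{W}_{A,B}$}

\begin{theorem}\label{th_field}
If $f\in\mathcal{W}_{A,B}(X)$, then (C-FGM) with $\beta=\frac12\sqrt{B/A}$
satisfies
\[ \E f(x^k)-f^*\le4\Big(1+\frac{1}{128\sqrt{AB}}\Big)^{-k}(f(x^0)-f^*). \]
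\end{theorem}

\begin{proof}
Let $S=\ip{W(y)}{w}$, $\lambda=\beta/(8B)$ and $\Lambda=H+\lambda S$. Since
$\beta\|W(y)\|\le\frac12\sqrt{BF(y)}$, we have
\[ \dot S\le B\|w\|^2+\beta\|W(y)\|\|w\|\le\tfrac12F(y)+\tfrac98B\|w\|^2 . \]
By \eqref{field}, and by \eqref{normal} with $p=y-W(y)/B$, we have
$\ip{W(y)}{\delta}\le-F(y)+B\ip{\nu}{z^+-y}$. Therefore
\[ S^+-S\le\ip{W(y)}{\delta}+B\|\delta\|\|w+\delta\|
\le-F(y)+3BQ+\tfrac12B\|w\|^2 . \]
Thus $\D S\le-\frac12F(y)+3BQ+2B\|w\|^2$, and Lemma \ref{lem_energy} gives
$\D\Lambda\le-\frac\lambda2H$. Moreover,
$|\lambda S|\le\frac1{16}\sqrt{F(y)}\|w\|\le\frac1{16}H$. Apply Lemma
\ref{lem_rate} with $r=\lambda/2=1/(32\sqrt{AB})$. \qed
\end{proof}

\noindent For nonlinear models it is useful to require the assumptions only on
a level set.

\begin{corollary}\label{cor_local}
Let $X=\rset^n$, $F(x^0)>0$ and $\Omega=\{x:F(x)\le16F(x^0)\}$. Let $f$ be of
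class $C^2$, and let $W$ be of class $C^1$ near $\Omega$. Suppose only that
$\|\nabla^2f\|\le L_f$, $\|W'\|\le B$ and \eqref{field} hold on $\Omega$. Then,
with the same $\beta$, for each $k$ we have with probability at least $3/4$:
\[ F(x^k)\le16\Big(1+\frac{1}{128\sqrt{AB}}\Big)^{-k}F(x^0). \]
\end{corollary}

\begin{proof}
For the analysis, stop the process when a slide first reaches
$F(y)=16F(x^0)$. Before this happens, every segment $[y,y-g]$ lies in $\Omega$,
because $F$ is nonincreasing along it for as long as it stays in $\Omega$. So
the estimates of the preceding proof hold until the process stops.

Consider a slide that would be stopped at time $\tau\le\infty$. Integration by
parts gives
$\E\Lambda(\min\{\theta,\tau\})-\Lambda(0)=\E[\dot\Lambda(\theta);\theta<\tau]$.
As in Lemma \ref{lem_rate}, it follows that
\[ \E[\Lambda(\tau);\theta\ge\tau]+(1+r/4)\,\E[\Lambda^+(\theta);\theta<\tau]
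\le\Lambda(0). \]
Initially $\Lambda=F(x^0)$, and at a stop $\Lambda\ge8F(x^0)$. So the
probability of ever stopping is at most $1/8$. The expectation of $F(x^k)$
over the runs not stopped by iteration $k$ is at most
$2(1+r/4)^{-k}F(x^0)$. Markov's inequality completes the proof. \qed
\end{proof}

\subsection{Continuized coordinate descent (C-CD)}

Let $X$ be a product of intervals. Suppose that each partial derivative of $f$
is $L_c$-Lipschitz in its own coordinate, with $L_c\ge\kappa_f$. Algorithm
(C-CD) differs from (C-FGM) in three ways: $L_f$ is replaced by $L_c$, the
variable $\theta_k$ has mean $1/n$, and step 3 updates only one coordinate of
$z^k$, chosen uniformly and independently.

\begin{theorem}\label{th_cd}
If $f\in\mathcal{A}_{\gamma,\kappa_f}(X)$, then (C-CD) with
$\beta=\frac12\sqrt{\kappa_f/L_c}$ satisfies
\[ \E f(x^k)-f^*\le4\Big(1+\frac{\gamma}{16n}\sqrt{\frac{\kappa_f}{L_c}}\Big)^{-k}
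(f(x^0)-f^*). \]
\end{theorem}

\begin{proof}
Normalize $L_c=1$ and take $\Lambda$ and $\lambda$ from the proof of Theorem
\ref{th_main}(b). Let $\delta$ be the full jump. The jump in coordinate $i$ is
$\delta_ie_i$, and we mark the resulting values by $+,i$. The bounds
\eqref{Hjump} and \eqref{Vjump} hold with $\delta_ie_i$ in place of $\delta$.
Their right sides, summed over $i$, are exactly the right sides for $\delta$.
So the calculation leading to \eqref{drift} gives
\[ \dot\Lambda+\sum_{i=1}^n(\Lambda^{+,i}-\Lambda)\le-\lambda H . \]
Since $g_i\delta_i\le-\delta_i^2$, we also have $H^{+,i}\le2H$. Now
$\E\Lambda(\theta)-\Lambda(0)=\frac1n\E\dot\Lambda(\theta)$, so the proof of
Lemma \ref{lem_rate} applies with $r=\lambda/n$. \qed
\end{proof}

\subsection{Lower bounds}

A \textit{span method} chooses each query, and its output, in the sum of $x^0$
and the span of the gradients obtained earlier. It may be randomized. For
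$X=\rset^n$, (C-FGM) is a span method. We also consider arbitrary
deterministic methods that query values and gradients. Besides our classes,
we treat the condition that follows \eqref{qsc} in the hierarchy of \cite{NNG},
\textit{quadratic gradient growth}:
\begin{equation}\label{rsi}
\ip{\nabla f(x)}{x-\bar x}\ge\kappa_fd(x)^2\quad\forall x\in\rset^n .
\end{equation}
The construction adapts the chain functions of \cite{CDHS,HSS}, with geometric
weights in the spirit of \cite{YFL}.

\begin{theorem}\label{th_lower}
Fix $k$ and one of the three classes below, and let $n$ be large enough. For
every span method, and every deterministic method, making $k$ queries, there
are $f$ in the class and $x^0$ with $F(x^0)>0$ such that the output $\hat x$
satisfies
\[ F(\hat x)\ge\frac1{24}\,e^{-Ck}F(x^0). \]
The classes and the corresponding constants are:
\begin{enumerate}
\item[(a)] $\mathcal{A}_{\gamma,\kappa_f}(\rset^n)$ with $\gamma\le\frac1{36}$
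and $\mu_f\le\frac1{15}$, where $C=280\gamma\sqrt{\mu_f}$;
\item[(b)] $\mathcal{N}_{A,B}$ with $72\le B\le A/8$, where $C=560/\sqrt{AB}$;
\item[(c)] the functions satisfying \eqref{rsi} with $\mu_f\le\frac1{340}$,
where $C=340\mu_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an integer $s\ge1$, a number $N\ge2s$ and an integer $m\ge s+k+N$. Put
$q=1-1/N$. Define $\Upsilon$ by $\Upsilon(0)=0$ and
\[ \Upsilon'(t)=t\ \text{ for }t\le\tfrac12,\qquad
\Upsilon'(t)=|1-t|\ \text{ for }t\ge\tfrac12 . \]
Then $\Upsilon'$ is $1$-Lipschitz, $\Upsilon(1)=\frac14$, and
$t^2/6\le\Upsilon(t)\le t^2/2$. For $x\in\rset^m$ put $t_i=q^{-i/2}x_i$, $t_0=0$,
and
\[ f(x)=\frac12\sum_{i=1}^mq^i(t_i-t_{i-1})^2
+\frac1{s^2}\sum_{i=1}^mq^i\Upsilon(t_i). \]
Since $q^{i/2}(t_i-t_{i-1})=x_i-\sqrt q\,x_{i-1}$, we may take $L_f=5$. Also
$f(x)\ge\|x\|^2/(6s^2)$, so $X^*=\{0\}$ and $F=f$.

We first bound from below the quantity
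\[ G:=\ip{\nabla f(x)}{x}=\sum_iq^i(t_i-t_{i-1})^2
+\frac1{s^2}\sum_iq^it_i\Upsilon'(t_i). \]
All its terms are nonnegative, and $t\Upsilon'(t)\ge t^2/2$ unless
$\frac12<t<2$. If every $t_i\le\frac12$, then $\|x\|^2\le s^2G$. Otherwise let $j$
be the first index with $t_j>\frac12$. Then $\|x\|^2\le2s^2G+4Nq^j$. Moreover,
\begin{align*}
\frac14<t_j^2&=\sum_{i\le j}\big((t_i-t_{i-1})^2+2t_{i-1}(t_i-t_{i-1})\big)\\
&\le2s\sum_{i\le j}\Big((t_i-t_{i-1})^2+\frac{t_{i-1}^2}{s^2}\Big)\le2sq^{-j}G .
\end{align*}
In either case,
\begin{equation}\label{Gbound}
\|x\|^2\le34sNG,\qquad f(x)\le\frac G2+\frac{\|x\|^2}{2s^2}\le\frac{18N}{s}G .
\end{equation}

Let $x^0$ correspond to $t_i=\min\{i/s,1\}$. Then
$f(x^0)\le\frac1{2s}+\frac{N}{4s^2}\le\frac{3N}{4s^2}$. If $t_i=1$ for all
$i\ge l$, then $\nabla f(x)$ vanishes in the coordinates $i>l$. So after $k$
queries, the output of a span method has $t_i=1$ for all $i\ge s+k$. Using
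$\frac14\le q^N\le\frac12$ and $q\ge e^{-2/N}$, we obtain
\begin{equation}\label{tail}
f(\hat x)\ge\frac1{4s^2}\sum_{i=s+k}^mq^i\ge\frac{N}{32s^2}q^k
\ge\frac1{24}e^{-2k/N}f(x^0).
\end{equation}

For a deterministic method, use $\hat f(v)=f(x^0+U^Tv)$ on $\rset^n$, where
$n\ge m+k+1$, the matrix $U$ has orthonormal columns, and the starting point
is zero. With $x=x^0+U^Tv$ we have $v-\bar v=Ux$, so $\hat f$ inherits all the
inequalities above. Choose the first $s-1$ columns arbitrarily. Denote the
queries by $v^0,\dots,v^{k-1}$ and the output by $v^k$. When $v^l$ is produced,
choose column $s+l$ orthogonal to $v^0,\dots,v^l$ and to the earlier columns.
Choose the remaining columns orthogonal to all of $v^0,\dots,v^k$. Then the
answer at $v^l$ depends only on the columns already chosen, and \eqref{tail}
holds for $\hat f$.

For (a), take $s=\lfloor(15\mu_f)^{-1/2}\rfloor$ and $N=s/(18\gamma)$. Then
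\eqref{aim} holds, and $N\ge1/(140\gamma\sqrt{\mu_f})$. For (b), apply (a) and
Theorem \ref{th_incl} with $\gamma=2/B$ and $1/\mu_f=2A/B-1\ge A/B$. For (c),
take $s=1$ and $N=1/(170\mu_f)$, and use the first inequality in
\eqref{Gbound}. \qed
\end{proof}

\subsection{Discussions}

\noindent The table lists the order of the number of gradients needed, per
unit of $\log(1/\epsilon)$ as $\epsilon\to0$, for smooth unconstrained problems
without convexity. Each entry is both an upper and a lower bound for span
methods in high dimension, in the parameter ranges of Theorem
\ref{th_lower}.

\begin{center}
\begin{tabular}{lc}
\hline
Condition & Complexity\\
\hline
noise stability \eqref{stable} & $\sqrt{AB}$\\
quasi-strong convexity \eqref{qsc} & $1/\sqrt{\mu_f}$\\
aiming and quadratic growth \eqref{aim} & $1/(\gamma\sqrt{\mu_f})$\\
quadratic gradient growth \eqref{rsi} & $1/\mu_f$\\
\hline
\end{tabular}
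\end{center}

\noindent The lower bound in the second row is the classical one for strongly
convex quadratics \cite{Nes}. The upper bound in the last row is attained by
the gradient method: \eqref{P}, \eqref{rsi} and $P\le d^2$ give
$P\circ T\le(1-\mu_f)P$. For convex functions, the second and last rows have the
same complexity \cite{NNG}. Without convexity, they differ quadratically.

\noindent By Theorems \ref{th_weak} and \ref{th_main}, weakly convex
Polyak--\L ojasiewicz functions need
$\mathcal{O}(\sqrt{L_f\rho}\,\kappa_f^{-1}\log\frac1\epsilon)$ gradients. Up to
logarithms, this also follows by solving proximal subproblems with a fast
gradient method, as in \cite{Cat}. That approach gives no gain when $\rho$ is
comparable to $L_f$, as it is in Example~1.

\noindent Our results have the following limits. The algorithms are
randomized, their parameters depend on the constants of the class, and we
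have not optimized the numerical factors. Theorem \ref{th_lower} does not cover
randomized methods that leave the span of the gradients. Noise stability is
treated only for $X=\rset^n$, whereas Theorems \ref{th_main}(b) and
\ref{th_field} allow any closed convex $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}

\subsection{Nonlinear systems and convex problems in nonlinear coordinates}

Let $f=\varphi\circ c$ be as in Theorem \ref{th_comp}, with $\varphi$ of class
$C^2$. Assume \eqref{jac} and $\|\nabla^2f\|\le L_f$ only on the level set
$\Omega$. The proof of Theorem \ref{th_comp} is pointwise, so Corollary
\ref{cor_local} applies. With probability at least $3/4$, (C-FGM) reduces the
gap by a factor $\epsilon\le\frac12$ in
\[ \mathcal{O}\left(\left(\sqrt{\frac{(1+M)L_f}{a^2\sigma}}+1+M\right)
\log\frac1\epsilon\right) \]
iterations. The method uses only $\nabla f$ and never sees the decomposition.
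For $\varphi=\frac12\|\cdot\|^2$, it solves the system $c(x)=0$, whose solutions
may form a curved manifold. For affine $c$ we have $M=0$, and we recover the
bound of \cite{NNG} for linear systems of full row rank.

\subsection{Generalized linear models over polytopes}

Let $E$ be a matrix with rows $E_i$, let $X$ be a polytope, and consider
\[ \min_{x\in X}\ \frac12\sum_i\big(h(E_ix)-b_i\big)^2, \]
where $h$ is of class $C^2$ and $0<h_-\le h'\le h_+$. Suppose that $f^*=0$. Then
$X^*=\{x\in X:Ex=t^*\}$ for a unique $t^*$. Hoffman's bound \cite{Hof} gives a
constant $\Theta$ with $d(x)\le\Theta\|Ex-t^*\|$ on $X$. Hence
$F\ge h_-^2d^2/(2\Theta^2)$. With $r_i=h(E_ix)-b_i$, we also have
\[ \ip{\nabla f(x)}{x-\bar x}=\sum_ir_ih'(E_ix)(E_ix-t_i^*)
\ge\frac{h_-}{h_+}\sum_ir_i^2 . \]
Thus Theorem \ref{th_main}(b) applies with $\gamma=h_-/h_+$ and
$\kappa_f=\min\{L_f,h_-^2/\Theta^2\}$. When $X$ is a box, so does Theorem
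\ref{th_cd}.

\subsection{Problems without quadratic growth}

Let $X$ have diameter at most $R$, and assume only the first inequality in
\eqref{aim}. Inequality \eqref{drift} and the lower bound in \eqref{sandwich}
did not use growth, and they hold for every $\beta\le\frac12$. Summing
\eqref{dynkin} and using $\Lambda\ge0$, we get
\[ \frac1K\sum_{k=0}^{K-1}\E F(y^k)\le\frac{1}{\gamma K}
\Big(\frac{2\,\E F(x^0)}{\beta}+\frac{\beta L_fR^2}{2}\Big). \]
Suppose that $\E F(x^0)\le\Delta$, and choose
\[ \beta=\min\Big\{\frac12,\ 2\sqrt{\frac{\Delta}{L_fR^2}}\Big\},\qquad
K=\Big\lceil\frac{8}{\gamma\beta}\Big\rceil . \]
Then the right side is at most $4\Delta/(\gamma\beta K)\le\Delta/2$. Restart from
a uniformly chosen $y^k$, with $\Delta$ halved. Starting from a bound
$\Delta_0\ge2\epsilon$, we reach an expected gap $\epsilon$ after
\[ \mathcal{O}\left(\frac1\gamma\sqrt{\frac{L_fR^2}{\epsilon}}
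+\frac1\gamma\log\frac{\Delta_0}{\epsilon}\right) \]
iterations. This extends the rate of \cite{MR} from one fixed minimizer to the
nearest minimizer, with no logarithmic factor in the leading term.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
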